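\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ps}[1]{[[ #1 ]]}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the growth formulas for even $K$-groups in $p$-adic Lie extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
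\maketitle

\begin{abstract} \footnotesize
\noindent Fix an odd prime $p$. We give a short proof of Lim's asymptotic formulas for the even $K$-groups of rings of integers in $\Zp^d$-extensions and in uniform $p$-adic Lie extensions of a number field. The original proof quotes the asymptotic theorems of Cuoco-Monsky and Perbet. We use neither, and prove the estimates that we need. The second Iwasawa cohomology group is compared with an elementary module through two maps in opposite directions, so that only right exactness is required. What remains is a count of monomials in the uniform case, and a compactness argument on characters in the commutative case. In the uniform case the proof also gives the order of the $p^m$-torsion at the $n$th layer, uniformly in $m$ and $n$.
\end{abstract}

\section{Introduction}

Iwasawa \cite{Iw} determined the growth of the $p$-part of the class number along a $\Zp$-extension. His formula was carried over to $\Zp^d$-extensions by Cuoco-Monsky \cite{CM}, and Perbet \cite{Per} found a version for the $p^n$-torsion of the class group in a noncommutative tower. For the even $K$-groups of rings of integers, the cyclotomic $\Zp$-extension was treated by Coates \cite{C72} and Ji-Qin \cite{JQ}, and general $p$-adic Lie extensions by Lim \cite{Lim}.

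To describe the main result of \cite{Lim}, let $p$ be an odd prime and $i\geq 2$. Let $F_\infty$ be a Galois extension of a number field $F$, ramified at finitely many primes, whose group $G$ is uniform pro-$p$ of dimension $d$. Write $F_n$ for the fixed field of $G_n=G^{p^n}$ and $M$ for the second Iwasawa cohomology group of $\Zp(i)$. Then
\begin{equation}\label{intro uniform}
 \log_p\big|K_{2i-2}(\Op_{F_n})[p^n]\big| = \mu_G(M)p^{dn}+O(np^{(d-1)n}),
\end{equation}
and if $G\cong\Zp^d$, there is an integer $l$ such that
\begin{equation}\label{intro abelian}
 \log_p\big|K_{2i-2}(\Op_{F_n})[p^\infty]\big| = \mu_G(M)p^{dn}+l\,np^{(d-1)n}+O(p^{(d-1)n})
\end{equation}
(see \cite[Theorems 4.3.1, 4.2.1 and 4.2.3]{Lim}; we use the numbering of the arXiv version). Our purpose is to give a short and direct proof of both formulas.

We first recall where the work lies in the existing proof. Once the $K$-groups are identified with cohomology groups, a spectral sequence is used to descend from $M$ to the layers, and a vanishing theorem of weak Leopoldt type is used to show that $M$ is torsion. The growth itself is then quoted. Formula (\ref{intro uniform}) comes from Perbet's theorem \cite[Th\'eor\`eme 2.1]{Per}, which draws on the work of Harris \cite{Har} and on the noncommutative structure theory of Venjakob \cite{V} and Coates-Schneider-Sujatha \cite{CSS}. It also needs an estimate for the orders of local terms at the ramified primes. Formula (\ref{intro abelian}) comes from \cite[Theorem 3.4]{CM}, which builds on Monsky's study of $p$-adic power series \cite{Mo}.

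We keep the standard identification of $K$-groups with cohomology, and beyond it use only textbook material. Our starting point is that a map $E\to M$ with small cokernel bounds the coinvariants of $M$ from above, while a map $M\to E$ with small cokernel bounds them from below. No kernel and no higher homology group has to be estimated. For (\ref{intro uniform}), the two maps are found by diagonalizing a matrix over the localization of $\Zp\ps{G}$ at $p$ and clearing denominators. Their cokernels are bounded by counting monomials. For (\ref{intro abelian}), we exploit the finiteness of all the groups $M_{G_n}$. With this, the theory of \cite{Mo} can be replaced by one observation: along an ultrafilter of characters, and in suitable coordinates, a power series is dominated by a single monomial. On the arithmetic side, descent is the right exactness of $H^2$, and $M$ is torsion because a finite group maps trivially to a free $\Zp$-module. The local terms need only be counted.

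Several ingredients have antecedents. Ore localization was applied to $p$-torsion Iwasawa modules by Howson \cite{Ho} and Ardakov-Wadsley \cite{AW}. Lemma \ref{count} is a form of Harris's estimate, and the closest model for Subsection \ref{noncom} is the proof of Harris's rank formula by Bergeron-Linnell-L\"uck-Sauer \cite{BLLS}, who clear denominators over a skew field and pass to the graded ring. For $G=\Zp$, Souza \cite{So} has recently used the Smith normal form over the localization at $p$ in a new proof of Iwasawa's formula; Kataoka \cite{Ka} gives another proof in that case. In Subsection \ref{com}, the reduction to character sums follows the plan of \cite{CM}, and the statements of Lemmas \ref{bounded} and \ref{sum} go back to \cite{Mo} and \cite[Theorem 1.7]{CM}. Choosing coordinates by compactness is an idea found in the work of Monsky and of Serban \cite{Se}. What we add there is the short derivation of both statements from Lemma \ref{flag}.

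The paper is arranged as follows. Section \ref{modules} proves the two algebraic estimates. They are independent, and a reader who wants only (\ref{intro uniform}) may skip Subsection \ref{com}. Section \ref{arith} states the arithmetic input. Section \ref{main} proves the two formulas, together with the torsionness statement and the upper bound of \cite[Propositions 4.1.1 and 4.3.4]{Lim}. We do not reprove the conditional supplement \cite[Theorem 4.3.5]{Lim} on $\Zp^{d-1}\rtimes\Zp$-extensions: Section \ref{remarks} shows that it fails in the generality in which it is stated.

\section{Iwasawa modules}\label{modules}

\subsection{Iwasawa invariants}

In this section, $G$ is a uniform pro-$p$ group of dimension $d\geq1$. Put $\La=\Zp\ps{G}$ and $\Omega=\La/p$. Modules are finitely generated left modules. We use the following facts from \cite[Chapters 3, 4 and 7]{DSMS}. The $p^n$th powers form an open normal subgroup $G_n$ of index $p^{dn}$, and these subgroups have trivial intersection. For $n\geq k$, an element of $G_k\setminus G_{k+1}$ has order $p^{n-k}$ in $G/G_n$. The rings $\La$ and $\Omega$ are local domains, Noetherian on both sides. If $\sigma_1,\dots,\sigma_d$ generate $G$, then the graded ring of $\Omega$ for the powers of its maximal ideal is the polynomial ring $\Fp[x_1,\dots,x_d]$, where $x_k$ is the symbol of $\sigma_k-1$.

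Since $\Omega$ is a domain, the exponent of $p$ in an element of $\La$ defines a valuation. It extends to the skew field of fractions $Q$ of $\La$. Let $R\subset Q$ be the valuation ring, and put $\Sigma=\La\setminus p\La$. By cancelling powers of the central element $p$, we can write each element of $R$ both as $s^{-1}x$ and as $yt^{-1}$, with $x,y\in\La$ and $s,t\in\Sigma$. Thus $R$ is the left and right ring of fractions of $\La$ with respect to $\Sigma$. In particular, $R$ is flat over $\La$, finitely many of its elements have a common denominator on either side, and the kernel of $M\to R\ot_\La M$ consists of the elements killed by some member of $\Sigma$.

Every nonzero element of $R$ is a unit times a power of $p$. Any matrix over $R$ can therefore be diagonalized by row and column operations, using an entry of least valuation as pivot. So for each $\La$-module $M$,
\begin{equation}\label{smith}
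 R\ot_\La M\cong R^{\rho}\oplus\bigoplus_j R/p^{a_j},\qquad\text{where}\quad \rho=\rank_\La(M),\quad \sum_j a_j=\mu_G(M).
\end{equation}
The last equality may serve as the definition of $\mu_G$. It agrees with the definition in \cite{Lim}, which uses a map $M[p^\infty]\to\bigoplus_j\La/p^{\alpha_j}$ with pseudo-null kernel and cokernel. Indeed, if $N$ is pseudo-null, then $\Ext^k_R(R\ot_\La N,R)=\Ext^k_\La(N,\La)\ot_\La R=0$ for $k=0,1$, and the decomposition in (\ref{smith}) forces $R\ot_\La N=0$.

For a two-sided ideal $J$ of $\La$, put $e_J(N)=\log_p|N/JN|$. The functor $N\mapsto N/JN$ is right exact, so $e_J(N)\leq e_J(N')+e_J(N'')$ whenever $N'\to N\to N''\to0$ is exact. Consequently, if there are maps $E\to M$ and $M\to E$ with cokernels $C$ and $C'$, and if $e_J(M)$ and $e_J(E)$ are finite, then
\begin{equation}\label{compare}
 |e_J(M)-e_J(E)|\leq e_J(C)+e_J(C').
\end{equation}

\subsection{The commutative case}\label{com}

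Here $G\cong\Zp^d$, and our aim is the following.

\begin{proposition}\label{com estimate}
If $M_{G_n}$ is finite for all $n$, then there is an integer $l\geq0$ such that
\[ \log_p|M_{G_n}|=\mu_G(M)p^{dn}+l\,np^{(d-1)n}+O(p^{(d-1)n}).\]
\end{proposition}

Let $X_n$ be the group of characters $G/G_n\to\overline{\Q}_p^\times$, and let $X=\bigcup_nX_n$. Each $\chi\in X$ extends to a ring homomorphism on $\La$. Let $v$ be the valuation of $\overline{\Q}_p$ with $v(p)=1$. For a root of unity $\zeta$ of order $p^m$, where $m\geq 0$, set
\[ w(\zeta)=\min\{1,v(\zeta-1)\}=1/\varphi(p^m).\]
The values of $w$ on the roots of unity of a given order add up to $1$.

Given an ultrafilter $\U$ on $X$, ``almost all $\chi$'' means all $\chi$ in some member of $\U$, and limits are taken along $\U$. Recall that every function from $X$ to a compact Hausdorff space has such a limit.

\begin{lemma}\label{flag}
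For each ultrafilter $\U$ on $X$, there are a basis $\sigma_1,\dots,\sigma_d$ of $G$ and an integer $0\leq r\leq d$ with the following properties, where $T_k=\sigma_k-1$ and $w_k=w(\chi(\sigma_k))$.
\begin{enumerate}
\item[$(a)$] For $k>r$, the value $\chi(\sigma_k)$ equals a constant $\zeta_k$ for almost all $\chi$. Moreover, $w_k\to0$ for $k\leq r$, and $w_k/w_{k+1}\to0$ for $k<r$.
\item[$(b)$] Let $\Op$ be the ring of integers of a finite extension of $\Q_p$, and let $h\in\Op\ps{T_1,\dots,T_r}$ have at least one unit coefficient. Among its monomials with unit coefficient, let $T^\alpha$ be the one with $(\alpha_r,\dots,\alpha_1)$ lexicographically least. Then $v(\chi(h))=\sum_k\alpha_kw_k$ for almost all $\chi$. In particular, $v(\chi(h))\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\U$ contains one of the finite sets $X_n$, it is principal, and we take $r=0$. Otherwise the order of $\chi$ tends to infinity. Write $\chi(\sigma)=\xi_\chi^{a_\chi(\sigma)}$, where $\xi_\chi$ generates $\chi(G)$ and $a_\chi:G\to\Zp$ is a surjective homomorphism. Such homomorphisms form a compact set, so $a_\chi$ tends to a surjection $a$. Choose $\sigma_1$ with $a(\sigma_1)=1$. Then $\chi(\sigma_1)$ generates $\chi(G)$ for almost all $\chi$, so $w_1\to0$. For $\sigma\in\ker a$ we have $a_\chi(\sigma)\to0$, so $w_1/w(\chi(\sigma))\to0$. The rest of the basis is obtained by induction on $d$, applied to $\ker a$ and the image of $\U$ under restriction.

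(b) Let $T^\beta$ be any other monomial with unit coefficient, and let $k$ be the largest index with $\beta_k\neq\alpha_k$. Then $\beta_k>\alpha_k$, so the valuation of $\chi(T^\beta)$ exceeds that of $\chi(T^\alpha)$ by at least $w_k-\sum_{j<k}\alpha_jw_j$. These $r$ quantities do not depend on $\beta$, and by (a) they are positive for almost all $\chi$. The terms with nonunit coefficient have valuation at least that of a uniformizer of $\Op$, whereas $v(\chi(T^\alpha))\to0$. Hence the term in $T^\alpha$ dominates.
\end{proof}

\begin{lemma}\label{bounded}
Let $I$ be an ideal of $\La$ with $\chi(I)\neq0$ for all $\chi\in X$. Then $\min_{f\in I}v(\chi(f))$ is bounded on $X$.
\end{lemma}

\begin{proof}
If not, this minimum tends to infinity along some ultrafilter. Apply Lemma \ref{flag}. Choose $f\in I$ which is not killed by the character taking the values $1,\dots,1,\zeta_{r+1},\dots,\zeta_d$ on the basis. Substituting $T_k=\zeta_k-1$ for $k>r$ turns $f$ into a nonzero series. Write this series as $bh$, with $b$ a constant and $h$ as in Lemma \ref{flag}(b). Then $v(\chi(f))\to v(b)<\infty$, a contradiction.
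\end{proof}

\begin{lemma}\label{sum}
Let $f\in\La\setminus p\La$ satisfy $\chi(f)\neq0$ for all $\chi\in X$. Then there is an integer $l\geq0$ such that
\[ \sum_{\chi\in X_n}v(\chi(f))=l\,np^{(d-1)n}+O(p^{(d-1)n}).\]
\end{lemma}

\begin{proof}
Write $f\equiv g\prod_{j=1}^l(\tau_j-1)\pmod p$, with $g\in\La$, $\tau_j\in G\setminus G_1$ and $l$ as large as possible. (The order of the power series $f$ modulo $p$ bounds $l$.) Put
\[ \delta(\chi)=v(\chi(f))-\sum_{j=1}^l w(\chi(\tau_j)).\]
This function is bounded, by Lemma \ref{bounded}. Call $Y\subseteq X$ \emph{small} if $\sum_{\chi\in Y\cap X_n}|\delta(\chi)|=O(p^{(d-1)n})$. Each $\tau_j$ belongs to a basis of $G$, so $\sum_{\chi\in X_n}w(\chi(\tau_j))=(n+1)p^{(d-1)n}$. It therefore suffices to show that $X$ is small.

Suppose that it is not. A finite union of small sets is small, so the complements of the small sets lie in an ultrafilter $\U$, which then contains no small set. Apply Lemma \ref{flag}. If $r<d$, then $\U$ contains $\{\chi:\chi(\sigma_d)=\zeta_d\}$. This set has at most $p^{(d-1)n}$ elements in $X_n$, so it is small, a contradiction.

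Thus $r=d$. For almost all $\chi$ we have $v(\chi(f))<1$, and then the congruence above gives $\delta(\chi)=v(\chi(g))$. By the maximality of $l$, the series $g$ is not divisible by $T_d$ modulo $p$, so its dominant monomial $T^\alpha$ has $\alpha_d=0$. Hence $\U$ contains a set on which $\delta=\sum_{k<d}\alpha_kw_k$ and $w_k\leq w_d$ for all $k<d$. If $\chi(\sigma_k)$ has order $p^m$, the inequality $w_k\leq w_d$ leaves $p^m$ choices for $\chi(\sigma_d)$. So for $k<d$,
\[ \sum_{\chi\in X_n,\ w_k\leq w_d}w_k= p^{(d-2)n}\sum_{m=0}^np^m=O(p^{(d-1)n}).\]
The set in question is therefore small, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{com estimate}]
Let $\chi\in X$, and let $P_\chi$ be its kernel in $\La$. Since $M/P_\chi M$ is finite and $p\notin P_\chi$, Nakayama's lemma shows that $P_\chi$ is outside the support of $M$. Thus $M$ is torsion, and
\begin{equation}\label{no zero}
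 \chi(P)\neq0\quad\text{for all $\chi\in X$ and all primes $P$ in the support of $M$.}
\end{equation}
By the classical structure theorem for torsion modules \cite[Chapter V, \S1]{NSW}, there are pseudo-isomorphisms in both directions between $M$ and a module $E=\bigoplus_j\La/f_j$, where each $(f_j)$ is a power of a height one prime in the support of $M$. Localizing at $p$ shows that $\prod_jf_j=p^{\mu_G(M)}f$ with $p\nmid f$. Multiplication by $f_j$ on $\Zp[G/G_n]$ has determinant $\prod_{\chi\in X_n}\chi(f_j)$, which is nonzero by (\ref{no zero}). Hence
\[ \log_p|E_{G_n}|=\mu_G(M)p^{dn}+\sum_{\chi\in X_n}v(\chi(f)),\]
and Lemma \ref{sum} gives the desired formula for $E$.

The two cokernels have finite filtrations with quotients $\La/P$, where $P$ is a prime of height at least $2$ in the support of $M$. By (\ref{compare}) and the subadditivity of $e_J$, it remains to show that $B=(\La/P)_{G_n}$ satisfies $\log_p|B|=O(p^{(d-1)n})$. The ring $B/p$ is killed by the $(dp^n)$th power of the maximal ideal. So $\dim_{\Fp}B/p=O(p^{tn})$, where $t$ is the degree of the Hilbert-Samuel polynomial of $\La/(P,p)$, that is, its Krull dimension. If $p\in P$, then $B=B/p$ and $t\leq d-1$, and we are done.

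If $p\notin P$, then $t\leq d-2$, and we bound the exponent of $B$. Let the integer $c$ be a bound for $P$ as in Lemma \ref{bounded}. For $\chi\in X_n$, the element $\sum_{\sigma\in G/G_n}\chi(\sigma)^{-1}\sigma$ of $\Zp[\mu_{p^n}]\ot_{\Zp}B$ is killed by $\chi(P)$, and hence by $p^c$. These elements add up to $p^{dn}$. Thus $p^{c+dn}B=0$, and $\log_p|B|=O(np^{(d-2)n})$.
\end{proof}

\subsection{The noncommutative case}\label{noncom}

We return to an arbitrary uniform group $G$. The constants implied below are independent of both $m$ and $n$.

\begin{lemma}\label{count}
If $R\ot_\La N=0$, then $\log_p|N_{G_n}/p^m|=O(mp^{(d-1)n})$.
\end{lemma}

\begin{proof}
Each generator of $N$ is killed by an element of $\Sigma$, so we may assume that $N=\La/\La s$ with $s\in\Sigma$. Since $|N_{G_n}/p^m|\leq|N_{G_n}/p|^m$, we may also assume that $m=1$. Now $N_{G_n}/p$ is the quotient of $\Omega$ by an open left ideal which contains the nonzero image of $s$ and the elements $\sigma_k^{p^n}-1=(\sigma_k-1)^{p^n}$. Its graded module has the same dimension, and is a quotient of
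\[ \Fp[x_1,\dots,x_d]\big/\big(u,x_1^{p^n},\dots,x_d^{p^n}\big),\]
where $u\neq0$ is the symbol of the image of $s$. Let $x^\alpha$ be the leading monomial of $u$ for some monomial order. The displayed ring is spanned by the monomials which have all exponents less than $p^n$ and are not divisible by $x^\alpha$. There are at most $(\alpha_1+\dots+\alpha_d)p^{(d-1)n}$ of them.
\end{proof}

\begin{proposition}\label{noncom estimate}
Let $M$ be a $\La$-module, with $\rho$ and $a_j$ as in $(\ref{smith})$. Then for all $m,n\geq1$,
\[ \log_p|M_{G_n}/p^m|=\Big(\rho m+\sum_j\min\{a_j,m\}\Big)p^{dn}+O(mp^{(d-1)n}).\]
\end{proposition}

\begin{proof}
For $E=\La^\rho\oplus\bigoplus_j\La/p^{a_j}$, the formula holds with no error term. By (\ref{compare}) and Lemma \ref{count}, it suffices to find maps $M\to E$ and $E\to M$ which become surjective over $R$. As $p^aR\cap\La=p^a\La$, we may regard $E$ as a submodule of $V=R^\rho\oplus\bigoplus_jR/p^{a_j}$. Let $\theta:M\to V$ be the map given by (\ref{smith}).

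Choose a common right denominator $s\in\Sigma$ for the coordinates of the images of a finite set of generators of $M$. Then $x\mapsto\theta(x)s$ is a $\La$-linear map $M\to E$. Its image generates $V$ over $R$, because right multiplication by $s$ is an automorphism of the left $R$-module $V$.

Conversely, for each standard generator $\epsilon$ of $E$, choose $x\in M$ with $\theta(x)\in\Sigma\epsilon$. If $\epsilon$ generates a summand $\La/p^a$, then $\theta(p^ax)=0$. After multiplying $x$ by an element of $\Sigma$, we may then assume that $p^ax=0$. The assignments $\epsilon\mapsto x$ now define a map $E\to M$. It is surjective over $R$, since the elements of $\Sigma$ are units there.
\end{proof}

\section{Arithmetic preliminaries}\label{arith}

\subsection{Galois cohomology}

Fix $i\geq2$, a number field $F$, and a finite set $S$ of primes of $F$ which includes those dividing $p\infty$. Let $F_S$ be the maximal extension of $F$ unramified outside $S$. For a finite extension $L$ of $F$ in $F_S$, put $G_S(L)=\Gal(F_S/L)$. As $p$ is odd, this group has $p$-cohomological dimension at most $2$, and its cohomology with finite $p$-primary coefficients is finite \cite[Proposition 10.11.3 and Theorem 8.3.20]{NSW}. We abbreviate
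\[ A(L)=H^2\big(G_S(L),\Zp(i)\big)=\varprojlim_m H^2\big(G_S(L),\mu_{p^m}^{\ot i}\big).\]
The next lemma is a standard property of cohomology in top degree.

\begin{lemma}\label{cor}
Let $L'/L$ be a finite Galois extension in $F_S$ with group $\Delta$. Then corestriction induces an isomorphism $A(L')_\Delta\cong A(L)$.
\end{lemma}

\begin{proof}
Put $W=\mu_{p^m}^{\ot i}$, and apply the right exact functor $H^2(G_S(L),-)$ to
\[ \bigoplus_{\sigma\in\Delta}W\ot\Z[\Delta]\xrightarrow{\ (\sigma-1)\ }W\ot\Z[\Delta]\lra W\lra0,\]
where $\sigma-1$ acts by right multiplication. By Shapiro's lemma, this gives the assertion with coefficients in $W$. All the groups are finite, so exactness is preserved in the limit over $m$.
\end{proof}

\subsection{Algebraic $K$-theory}

We need three standard results, all of which can be found in \cite[Chapters IV and VI]{W}. First, $K_{2i-2}(\Op_L)$ is finite (Quillen, Borel). Second, for a finite field $k$, the group $K_{2i-2}(k)$ vanishes and $K_{2i-3}(k)$ is cyclic of order $|k|^{i-1}-1$ (Quillen). Third, for the ring $\Op_{L,S}$ of $S$-integers,
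\[ K_{2i-2}(\Op_{L,S})\ot\Zp\cong A(L).\]
This last result is the Quillen-Lichtenbaum conjecture, a consequence of the theorem of Rost and Voevodsky \cite{Vo}; see \cite[Theorem VI.8.2]{W}, and \cite[Proposition II.2.9]{Mi} for the passage from \'etale to Galois cohomology.

Let $s(L)$ be the number of finite primes of $L$ which lie above $S$ and do not divide $p$.

\begin{lemma}\label{K and A}
The group $A(L)$ is finite. It contains $K_{2i-2}(\Op_L)[p^\infty]$, and the quotient can be generated by $s(L)$ elements.
\end{lemma}

\begin{proof}
Tensor with $\Zp$ the localization sequence
\[ \bigoplus_k K_{2i-2}(k)\lra K_{2i-2}(\Op_L)\lra K_{2i-2}(\Op_{L,S})\lra\bigoplus_k K_{2i-3}(k),\]
in which $k$ runs over the residue fields at the finite primes above $S$. The first term vanishes. The summands of the last term are finite cyclic, of order prime to $p$ when $k$ has characteristic $p$.
\end{proof}

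\section{Main results}\label{main}

\subsection{Iwasawa cohomology groups}

Let $F_\infty\subseteq F_S$ be a Galois extension of $F$ whose group $G$ is a torsion-free pro-$p$ $p$-adic Lie group. The ring $\La=\Zp\ps{G}$ is still a Noetherian domain \cite{Neu}, and we again write $Q$ for its skew field of fractions. Set
\[ M=H^2_{\Iw,S}\big(F_\infty/F,\Zp(i)\big)=\varprojlim_LA(L),\]
the limit being taken under corestriction over the finite Galois extensions $L$ of $F$ in $F_\infty$.

\begin{proposition}\label{descent}
For each open normal subgroup $U$ of $G$, with fixed field $L$, we have $M_U\cong A(L)$. The $\La$-module $M$ is finitely generated and torsion.
\end{proposition}

\begin{proof}
Coinvariants commute with inverse limits of finite modules, so the first assertion follows from Lemma \ref{cor}. In particular $M_G$ is finite, and the compact module $M$ is finitely generated by Nakayama's lemma. A $\La$-linear map $M\to\La$ induces, for each $U$, a map from the finite group $M_U$ to the torsion-free group $\Zp[G/U]$. These maps all vanish, so $\Hom_\La(M,\La)=0$. If $M$ had positive rank, a nonzero linear form on $Q\ot_\La M$, multiplied on the right by a common denominator, would give a nonzero element of $\Hom_\La(M,\La)$.
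\end{proof}

From now on, $G$ is uniform of dimension $d$, the field fixed by $G_n$ is $F_n$, and $S$ consists of the primes which divide $p\infty$ or ramify in $F_\infty$.

\subsection{Growth in $\Zp^d$-extensions}

\begin{theorem}\label{main abelian}
If $G\cong\Zp^d$ with $d\geq1$, then there is an integer $l\geq0$ such that
\[ \log_p\big|K_{2i-2}(\Op_{F_n})[p^\infty]\big|=\mu_G(M)p^{dn}+l\,np^{(d-1)n}+O(p^{(d-1)n}).\]
\end{theorem}

\begin{proof}
Only primes above $p$ can ramify in a $\Zp^d$-extension, so $s(F_n)=0$. By Lemma \ref{K and A} and Proposition \ref{descent}, the group $M_{G_n}$ is finite and isomorphic to $K_{2i-2}(\Op_{F_n})[p^\infty]$. Now apply Proposition \ref{com estimate}.
\end{proof}

\subsection{Growth in noncommutative extensions}

\begin{theorem}\label{main uniform}
Let $G$ be any uniform group of dimension $d$, and let the $a_j$ be attached to $M$ by $(\ref{smith})$. Then, uniformly in $m,n\geq1$,
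\[ \log_p\big|K_{2i-2}(\Op_{F_n})[p^m]\big|=\Big(\sum_j\min\{a_j,m\}\Big)p^{dn}+O(mp^{(d-1)n}).\]
In particular,
\[ \log_p\big|K_{2i-2}(\Op_{F_n})[p^n]\big|=\mu_G(M)p^{dn}+O(np^{(d-1)n}).\]
\end{theorem}

\begin{proof}
A decomposition group at a ramified prime is nontrivial, so it contains an element of $G_k\setminus G_{k+1}$ for some $k$. Its image in $G/G_n$ then has order at least $p^{n-k}$. Hence $s(F_n)=O(p^{(d-1)n})$, and Lemma \ref{K and A} gives
\[ 0\leq\log_p\big|A(F_n)[p^m]\big|-\log_p\big|K_{2i-2}(\Op_{F_n})[p^m]\big|\leq m\,s(F_n)=O(mp^{(d-1)n}).\]
Since $A(F_n)\cong M_{G_n}$ is finite, $|A(F_n)[p^m]|=|M_{G_n}/p^m|$. The first formula now follows from Proposition \ref{noncom estimate}, in which $\rho=0$ by Proposition \ref{descent}. For the second, take $m=n\geq\max_ja_j$.
\end{proof}

The same estimate yields the upper bound of \cite[Proposition 4.3.4]{Lim}, by restriction to a subgroup as in \cite{LimNote}. The hypothesis on decomposition groups made in \cite{Lim} is not needed.

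\begin{proposition}
Let $H$ be a closed normal subgroup of $G$ with $G/H\cong\Zp$, and assume that $M$ is finitely generated over $\Zp\ps{H}$. Then
\[ \log_p\big|K_{2i-2}(\Op_{F_n})[p^n]\big|\leq\big(n\rank_{\Zp\ps{H}}(M)+\mu_H(M)\big)p^{(d-1)n}+O(np^{(d-2)n}).\]
\end{proposition}

\begin{proof}
As $G/H$ is torsion-free, $[H,H]\subseteq H\cap G^p=H^p$. So $H$ is powerful and torsion-free, hence uniform, of dimension $d-1$. The left side is at most $\log_p|M_{G_n}/p^n|\leq\log_p|M_{H_n}/p^n|$. Apply Proposition \ref{noncom estimate} to $H$, or the structure theorem for $\Zp$-modules if $H$ is trivial.
\end{proof}

\section{A further remark}\label{remarks}

Nothing above depends on this section, which explains the omission of \cite[Theorem 4.3.5]{Lim}. That theorem takes $H\cong\Zp^{d-1}$ in the last proposition, with a condition at the ramified primes outside $p$, and asserts that
\begin{equation}\label{claim}
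 \log_p\big|K_{2i-2}(\Op_{F_n})[p^\infty]\big|=\rank_{\Zp\ps{H}}(M)\,np^{(d-1)n}+O(p^{(d-1)n}).
\end{equation}
The case $G=\Zp^d$ is allowed there (see \cite[Subsections 2.4 and 5.1]{Lim}), and the ramification condition is then empty. The left side of (\ref{claim}) does not involve $H$. We give an example in which the rank on the right does.

Let $F=F^+(\mu_p)$, where $F^+$ is a cyclic cubic field in which $p$ splits completely. Let $\mathfrak p$ be one of the three primes of $F$ above $p$. By class field theory, the Galois group of the compositum of the $\Zp$-extensions of $F$ has rank at least $3(p-1)/2+1>p$, while its decomposition group at $\mathfrak p$ has rank at most $[F_{\mathfrak p}:\Q_p]+1=p$. So $\mathfrak p$ splits completely in some $\Zp$-extension $F'$. Put $F_\infty=F'F^\cyc$. Then $G\cong\Zp^2$, and the decomposition group at $\mathfrak p$ is $D=\Gal(F_\infty/F')\cong\Zp$.

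For each layer $L$, the Poitou-Tate sequence and local duality give an exact sequence
\[ A(L)\lra\bigoplus_{\mathfrak q\mid p}\Zp(i-1)_{\Gal(\overline{L}_{\mathfrak q}/L_{\mathfrak q})}\lra\Zp(i-1)_{G_S(L)}\lra0.\]
Each summand in the middle maps onto the last term, and some $\mathfrak q$ does not divide $\mathfrak p$. Hence $A(L)$ maps onto the sum over $\mathfrak q\mid\mathfrak p$. In the limit, $M$ maps onto $\La\ot_{\Zp\ps{D}}\Zp(i-1)$. It follows that $\rank_{\Zp\ps{H}}(M)\geq[G:HD]$ for every direct summand $H\cong\Zp$ of $G$, other than $D$, such that $M$ is finitely generated over $\Zp\ps{H}$.

Since $F$ is abelian over $\Q$, the Ferrero-Washington theorem implies that $M$ is finitely generated over $\Zp\ps{\Gal(F_\infty/F^\cyc)}$ (see \cite[Proposition 5.1.1]{Lim}). So $M/p$ is killed by a nonzero $u\in\Fp\ps{G}$. If $\tau$ generates a direct summand $H$ and the prime element $\tau-1$ does not divide $u$, then $M_H/p$ is finite, and $M$ is finitely generated over $\Zp\ps{H}$. This excludes only finitely many $H$, and $[G:HD]$ is unbounded on the others. Thus (\ref{claim}) cannot hold for all of them. For commutative $G$, the correct coefficient is the integer $l$ of Theorem \ref{main abelian}. We make no claim about (\ref{claim}) for noncommutative $G$.

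\end{document}
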